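\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\D{\mathrm{d}}
\def\E{\mathrm{e}}
\def\I{\mathrm{i}}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}

\begin{document}

\title{\bf Hadronic photon mass and the threshold of the spin-flip
conversion $f_L \to f_R + \gamma$ in dense matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conversion $f_L \to f_R + \gamma$ (``spin light'') is believed to be open
in a neutron star above about 10~TeV, a threshold set by the plasmon mass. We
show that a photon of such energy has a much larger effective mass, caused by
multiple scattering of its quark--antiquark component. In the colour dipole
description with an absorptive amplitude, a lower bound on this mass is proved
which uses the dipole cross section at short distances only. At a baryon
density of $10^{38}\,{\rm cm}^{-3}$ it raises the threshold from 7~TeV to at
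least about $4\times10^{17}$~eV, for all neutrino flavors. We also bound the
rate that remains below the threshold because of photon damping, allowing for
a real part of the dipole amplitude.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Compact stars let us study neutrinos at densities which no laboratory can
maintain, and reactions forbidden in vacuum may become possible there. An
example is the transition $\nu_L \to \nu_R + \gamma$ of a Dirac neutrino with a
magnetic moment. It can be opened by a refractive index above unity, which
gives Cherenkov radiation~\cite{Grimus}, or by the additional energy $W$ of the
left-handed neutrino in matter. The second mechanism is known as the ``spin
light of neutrino'' ($SL\nu$)~\cite{Lobanov}.

Kuznetsov and Mikheev~\cite{KM06,KM07,KM08} showed that the plasmon mass $m_P$
gives this process a threshold $E_0=m_P^2/(2W)$, of order 10~TeV in a neutron
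star. They asked whether a window remains at higher energies, where the weak
interaction is non-local. With the full $W$-boson propagator, Kuznetsov,
Mikheev and Shitova~\cite{KMS} found that in a neutron star it does remain, for
antineutrinos. Grigoriev, Lokhov, Studenikin and Ternov~\cite{GLST12,GLST17}
reached the same conclusion. For a density of $10^{38}\,{\rm cm}^{-3}$ and an
electron fraction $0.1$ they obtained $E_0=6.8$~TeV for $\bar\nu_\mu$ and
$\bar\nu_\tau$, and they singled out PeV antineutrinos in neutron stars as the
most favourable case. Thus both groups agree that the photon dispersion can be
neglected at $E\gg E_0$.

All these papers keep the photon mass equal to $m_P$. However, a TeV photon
fluctuates into a quark--antiquark pair over a distance on which the pair
scatters many times in nuclear matter. This is the regime of the
Landau--Pomeranchuk--Migdal effect~\cite{Migdal}. It is described by a
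two-dimensional Schr\"odinger equation with an imaginary potential, due to
Zakharov~\cite{Zakharov}, which is also used for nuclear shadowing~\cite{KRT}.
The corresponding photon polarization operator in QED was studied by Baier and
Katkov~\cite{BK}. To our knowledge, this contribution has not been considered
in the $SL\nu$ problem.

In this paper we derive from that equation a lower bound on the photon mass,
valid for a dipole cross section of arbitrary shape. The bound closes the
TeV--PeV window of Refs.~\cite{KMS,GLST12,GLST17}, and also the window found in
Ref.~\cite{KM07} for the ``spin light of electron''.

\section{Additional neutrino energy and the kinematical condition}
\label{sec:W}

We consider cold, neutral, unpolarized matter of nucleons and electrons, with
baryon density $N_B$ and electron density $N_e=Y_eN_B$, $Y_e\le1/2$. The vacuum
neutrino mass is neglected. The conservation laws $E+W=E'+\omega$ and
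${\bf p}={\bf p}'+{\bf k}$ give $|{\bf k}|\ge\omega-W$. Hence the photon
four-momentum $q=(\omega,{\bf k})$ obeys $q^2<2W\omega$, and a photon of energy
$\omega$ can be emitted only if
\begin{equation}
m_\gamma^2(\omega)\equiv\Re\Pi(\omega)<2\,W\omega\,,
\label{eq:kin}
\end{equation}
where $\Pi$ is the transverse polarization operator.

We need an upper bound on $W$ which does not rely on the local limit of the
weak interaction. To first order in $G_{\rm F}$, for all flavors and energies,
\begin{equation}
W\le \bar W\equiv\frac{G_{\rm F}N_B}{\sqrt2}\,(1+Y_e)\,.
\label{eq:Wbar}
\end{equation}
Indeed, the neutral current gives $\mp G_{\rm F}N_B(1-Y_e)/\sqrt2$ for neutrinos
and antineutrinos at any energy~\cite{KMS}. It remains to check that the
charged current gives at most $\sqrt2\,G_{\rm F}N_e$. For $\nu_e$ this is the
local value, and the space-like propagator only reduces it. For $\bar\nu_e$,
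the real part of Eqs.~(22) and (23) of Ref.~\cite{KMS} gives
\begin{equation}
W_{\rm cc}=\sqrt2\,G_{\rm F}N_e\;b\int_0^1
\frac{f(u)\,(u-b)\,\D u}{(u-b)^2+(b\,\Gamma_W/m_W)^2}\,,\qquad
f(u)=6u(1-u)\,.
\label{eq:Wcc}
\end{equation}
Here $b=m_W^2/(4\mu_eE)$, $\mu_e$ is the electron chemical potential, and
$4\mu_eEu$ is the squared invariant mass of the $\bar\nu_ee$ system. Pair the
points $u=b\pm s$ and use $f(b+s)-f(b-s)=12s(1-2b)$. For $b\ge1/2$ this shows
that $W_{\rm cc}\le0$. For $b<1/2$, in units of $\sqrt2\,G_{\rm F}N_e$, the
interval $u<2b$ contributes at most $12b^2(1-2b)$. The interval $u>2b$, where
$u-b>u/2$, contributes at most $6b(1-2b)^2$. The sum is $6b(1-2b)\le3/4$, which
proves~(\ref{eq:Wbar}).

\section{Quark pairs and the photon effective mass}
\label{sec:pairs}

Let the photon fluctuate into a pair with energy fractions $z$ and $1-z$ and
transverse separation ${\bf r}$. The energy of the pair relative to the photon
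is the operator $H-\I v$, where~\cite{Zakharov,KRT}
\begin{equation}
H=\frac{-\nabla_r^2+m_f^2}{2z(1-z)\,\omega}\,,\qquad
v(r)=\frac12\,N_B\,\sigma(r)\,.
\label{eq:H}
\end{equation}
Here $\sigma(r)\ge0$ is the dipole--nucleon cross section at the given photon
energy. As is usual in this description, the dipole amplitude is taken to be
purely absorptive; a real part is added in Section~\ref{sec:damping}. The pair
must live much longer than the internucleon distance, so we use
Eq.~(\ref{eq:H}) only for $\omega\ge100$~GeV.

The photon creates the pair through a source $j$ located at $r=0$. The pair
wave function is $\psi_0=-H^{-1}j$ in vacuum and $\psi=-(H-\I v)^{-1}j$ in
matter. Second-order perturbation theory, with the vacuum term subtracted,
gives the shift of the photon energy:
\begin{equation}
\frac{\Pi_{\rm pair}}{2\omega}
=-\langle j|(H-\I v)^{-1}-H^{-1}|j\rangle
=-\I\,\langle\psi_0|v|\psi\rangle\,.
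\label{eq:shift}
\end{equation}
The scalar product includes $\int\D z\,\D^2r$ and the sum over quantum numbers.
At low density $\psi\to\psi_0$, and Eq.~(\ref{eq:shift}) becomes the optical
theorem, $\Pi_{\rm pair}=-\I\omega N_B\sigma_{\gamma N}$.

The difference $\chi=\psi-\psi_0$ satisfies $H\chi=\I v\psi$. Therefore
\begin{equation}
\frac{\Pi_{\rm pair}}{2\omega}
=\langle\chi|H|\chi\rangle-\I\,\langle\psi|v|\psi\rangle\,.
\label{eq:positive}
\end{equation}
Every fermion species and every value of $z$ thus makes a non-negative
contribution to $m_\gamma^2=m_P^2+\Re\Pi_{\rm pair}$. For a lower bound we may
drop the leptons and heavy quarks. We keep the contribution $\Pi_q$ of the $u$,
$d$ and $s$ quarks, taken massless. For them~\cite{NZ,GBW}
\begin{equation}
\sum|\psi_0|^2=\frac{\alpha R}{2\pi^2}\,\frac{P(z)}{r^2}\,,\qquad
P(z)=z^2+(1-z)^2\,,\qquad R=3\sum_f e_f^2=2\,.
\label{eq:psi0}
\end{equation}

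Each component of $\psi_0$ is proportional to $\E^{\pm\I\vartheta}/r$, where
$\vartheta$ is the azimuth of ${\bf r}$. Put $\psi=\psi_0\,g(t)$ with $t=r^2$.
Then $\nabla_r^2\psi=4t\,g''\psi_0$ at $r>0$, and the equation for $\psi$
becomes
\begin{equation}
g''+\I\,w(t)\,g=0\,,\qquad g(0)=1\,,\qquad
w=\frac{z(1-z)\,\omega N_B}{4}\,\frac{\sigma(r)}{r^2}\,,
\label{eq:ode}
\end{equation}
with $g$ and $g'$ vanishing at infinity. The function $w$ is integrable at
$t=0$, where it has at most the logarithmic growth of perturbative QCD.
Substituting~(\ref{eq:psi0}) into~(\ref{eq:shift}) and using
$-\I\int_0^\infty wg\,\D t=-g'(0)$, we obtain
\begin{equation}
\Pi_q=\frac{2\alpha R}{\pi}\int_0^1\frac{P(z)\,\D z}{z(1-z)}\;h(z)\,,\qquad
h\equiv-g'(0)\,.
\label{eq:Pi}
\end{equation}

As a check, take $\sigma=Cr^2$ at all $r$, and define
\begin{equation}
\hat q=2\,CN_B\,,\qquad \kappa=\frac12\sqrt{z(1-z)\,\hat q\,\omega}\,.
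\label{eq:kappa}
\end{equation}
Then $w=\kappa^2/2$ and $h=(1-\I)\kappa/2$. Since
$\int_0^1P\,\D z/\sqrt{z(1-z)}=3\pi/4$,
\begin{equation}
\Pi_q=(1-\I)\,\frac{3\alpha R}{8}\sqrt{\hat q\,\omega}\,.
\label{eq:harmonic}
\end{equation}
The damping rate $-\Im\Pi_q/\omega$ reproduces the known pair production rate
in the strong Landau--Pomeranchuk--Migdal regime,
$(3\alpha/8)\sqrt{\hat q/\omega}$ per fermion of unit charge~\cite{Arnold}. The
real part is equally large, and it grows with energy.

\section{Lower bound for an arbitrary dipole cross section}
\label{sec:bound}

The true cross section is not quadratic, and it is poorly known at large $r$.
One cannot simply replace it by a smaller quadratic one, because $\Re h$ is not
monotonic in $\sigma$: the variation $\delta h=-\I\int g^2\,\delta w\,\D t$ has
an oscillating kernel. We assume only that
\begin{equation}
\sigma(r)\ge C\,r^2\qquad\text{for } r\le r_0\,.
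\label{eq:hyp}
\end{equation}
With $\hat q$ from~(\ref{eq:kappa}), let
\begin{equation}
\omega_0=\frac{16\pi^2}{\hat q\,r_0^4}\,,\qquad c=\tanh\frac{\pi}{2}\simeq0.917\,.
\end{equation}
Then, whatever the cross section is otherwise,
\begin{align}
m_\gamma^2&\ge m_P^2+c\,\frac{3\alpha R}{8}\sqrt{\hat q}\,
\left(\sqrt\omega-\sqrt{\omega_0}\right),
\label{eq:main}\\
m_\gamma^2&\ge m_P^2+0.6\,\frac{\alpha R}{r_0^2}\,
\min\left(1,\frac{\omega^2}{\omega_0^2}\right).
\label{eq:low}
\end{align}
The example~(\ref{eq:harmonic}) shows that the constant $c$ could not be raised
above~1.

Equation~(\ref{eq:ode}) has the form of the skin-effect equation for a layered
conductor, whose response is known to obey general
inequalities~\cite{Weidelt}. The ones needed here follow from a linear
inequality for $|g|^2$. Fix $z$ and put $F=|g|^2$, $J=\Im(g^*g')$. Then
$F(0)=1$, $F'(0)=-2\Re h$, and Eq.~(\ref{eq:ode}) gives
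\begin{equation}
J'=-wF\,,\qquad F''=2|g'|^2\,,\qquad F'''=-4wJ\,.
\end{equation}
In particular $J(t)=\int_t^\infty wF\,\D t'\ge0$. If $w\ge\kappa^2/2$ on an
interval $(0,T]$, it follows that on this interval
\begin{equation}
F'''+\kappa^4M\le0\,,\qquad M(t)=\int_t^TF\,\D t'\,.
\label{eq:ineq}
\end{equation}
By~(\ref{eq:hyp}), this holds with $\kappa$ from~(\ref{eq:kappa}) for any
$T\le r_0^2$.

To prove~(\ref{eq:main}), suppose that $\kappa r_0^2\ge\pi$. Take
$T=\pi/\kappa$ and
\begin{equation}
\varphi(t)=\sinh\kappa t+\sin\kappa t-c\,(\cosh\kappa t-\cos\kappa t)\,.
\end{equation}
This function is non-negative on $[0,T]$. Indeed, the ratio
$(\sinh u+\sin u)/(\cosh u-\cos u)$ equals $c$ at $u=\pi$, and its derivative
$-2\sinh u\sin u/(\cosh u-\cos u)^2$ is negative for $0<u<\pi$. Furthermore,
$\varphi''''=\kappa^4\varphi$ and
\begin{gather*}
\varphi(0)=\varphi'''(0)=\varphi(T)=\varphi'(T)=0\,,\\
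\varphi'(0)=2\kappa\,,\qquad \varphi''(T)=-\varphi''(0)=2c\kappa^2\,.
\end{gather*}
Multiply~(\ref{eq:ineq}) by $\varphi$ and integrate by parts. Only boundary
terms remain:
\begin{equation}
0\ge\Big[\varphi F''-\varphi'F'+\varphi''F+\varphi'''M\Big]_0^T
=2c\kappa^2\,[1+F(T)]-4\kappa\Re h\,.
\end{equation}
Hence
\begin{equation}
\Re h\ge\frac{c\,\kappa}{2}\,.
\label{eq:h}
\end{equation}
At fixed $z$ this constant is the best possible. Equality is reached when
$w=\kappa^2/2$ for $t<T$ and larger dipoles are absorbed completely, $g(T)=0$.

For $\omega\le\omega_0$, Eq.~(\ref{eq:main}) follows
from~(\ref{eq:positive}). For $\omega>\omega_0$ put $s=\sqrt{\omega_0/\omega}$.
The condition $\kappa r_0^2\ge\pi$ reads $4z(1-z)\ge s^2$, and the other values
of $z$ can be dropped by~(\ref{eq:positive}). The substitution
$2z=1+\sin\theta$ gives
\begin{equation}
\int\limits_{4z(1-z)\ge s^2}\frac{P(z)\,\D z}{\sqrt{z(1-z)}}
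=\frac32\arccos s-\frac s2\sqrt{1-s^2}\ \ge\ \frac{3\pi}{4}\,(1-s)\,.
\label{eq:zint}
\end{equation}
The middle expression has the decreasing derivative $-(2-s^2)/\sqrt{1-s^2}$, so
it lies above its chord, which is the last step. Equations~(\ref{eq:Pi}),
(\ref{eq:h}) and~(\ref{eq:zint}) give~(\ref{eq:main}).

To prove~(\ref{eq:low}), take $T=r_0^2$. In~(\ref{eq:ineq}) we may replace
$\kappa$ by $\kappa_1\le\kappa$, defined by
\[
(\kappa_1T)^2=4\pi^2z(1-z)\min(1,\omega/\omega_0)\le\pi^2\,.
\]
The function $F$ is convex and bounded, so $F'\le0$ and $F\ge1-2t\Re h$.
Multiplying~(\ref{eq:ineq}) by $t$ and integrating, we find
\begin{equation}
2\Re h\ge-\int_0^Tt\,F'''\,\D t\ge\frac{\kappa_1^4}{2}\int_0^Tt^2F\,\D t
\ge\kappa_1^4\left(\frac{T^3}{6}-\frac{T^4}{4}\Re h\right).
\end{equation}
Therefore $\Re h\ge2(\kappa_1T)^4/[3T(8+\pi^4)]$. Inserting this
into~(\ref{eq:Pi}) and using $\int_0^1P(z)\,z(1-z)\,\D z=1/10$, we
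obtain~(\ref{eq:low}) with the coefficient $64\pi^3/[15(8+\pi^4)]>0.6$.

\section{What is left of the window for the ``spin light''?}
\label{sec:window}

The input~(\ref{eq:hyp}) is supplied by deep inelastic scattering.
Golec-Biernat and W\"usthoff~\cite{GBW} fitted the data at $x_B\le0.01$ by
\[
\sigma=\sigma_0\left(1-\E^{-r^2Q_s^2/4}\right),\qquad
Q_s^2=(x_0/x_B)^\lambda\ {\rm GeV}^2\,.
\]
They found $(\sigma_0,\lambda,x_0)=(23.03\ {\rm mb},\,0.288,\,3.04\times10^{-4})$
without charm and $(29.12\ {\rm mb},\,0.277,\,0.41\times10^{-4})$ with charm. At
$r=0.4$~fm and $x_B=0.01$ these fits give $\sigma/r^2=4.5$ and $3.7$, and the
ratio increases at smaller $r$ or $x_B$. For a pair of mass $M_{q\bar q}$ one
has $x_B\sim M_{q\bar q}^2/(2m_N\omega)$. This is of order $10^{-2}$ at 100~GeV
and falls at higher energies, where $M_{q\bar q}^2\sim\sqrt{\hat q\omega}$. We
adopt the cautious values
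\begin{equation}
C=2\,,\qquad r_0=0.4\ {\rm fm}\,.
\end{equation}
With $N_{38}=N_B/(10^{38}\,{\rm cm}^{-3})$ they give
$\hat q=3.1\times10^{-3}N_{38}\ {\rm GeV}^3$ and $\omega_0=3.0\ {\rm TeV}/N_{38}$.

Let $E_*$ be the energy at which the term proportional to $\sqrt\omega$
in~(\ref{eq:main}) equals $2\bar W\omega$:
\begin{equation}
E_*=\left(\frac{3c\,\alpha R}{16}\right)^2\frac{\hat q}{\bar W^2}
=\frac{4.8\times10^{17}\ {\rm eV}}{N_{38}\,(1+Y_e)^2}\,.
\label{eq:Estar}
\end{equation}
Our main result is that {\em the kinematical condition~(\ref{eq:kin}) fails for
all photon energies in the range}
\begin{equation}
\max\,(100\ {\rm GeV},\ \omega_0/36)\ \le\ \omega\ \le\ 0.99\,E_*\,,
\label{eq:range}
\end{equation}
{\em for neutrinos and antineutrinos of every flavor.}

The proof uses two combinations which do not depend on the density. First,
$2\bar W\omega_0<5.8\times10^{-5}\ {\rm GeV}^2$, while
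$0.6\,\alpha R/r_0^2>2.1\times10^{-3}\ {\rm GeV}^2$ is more than 36 times
larger. Hence~(\ref{eq:low}) gives $m_\gamma^2>2\bar W\omega$ for
$\omega_0/36\le\omega\le36\,\omega_0$. Second,
$\omega_0/E_*<1.5\times10^{-5}$. By~(\ref{eq:main}),
\begin{equation}
\frac{m_\gamma^2}{2\bar W}-\omega\ \ge\
\sqrt{E_*}\left(\sqrt\omega-\sqrt{\omega_0}\right)-\omega\,.
\end{equation}
The right-hand side is concave in $\sqrt\omega$. It is positive at
$\omega=4\omega_0$ and at $\omega=0.99E_*$, and therefore between them. The two
intervals overlap and cover~(\ref{eq:range}).

Softer photons are forbidden, as in the earlier work, by the plasmon mass
$m_P^2=2\alpha\mu_e^2/\pi$, which excludes $\omega<m_P^2/(2\bar W)$. This
interval joins~(\ref{eq:range}) throughout the neutron star range
$0.1\le N_{38}\le10$, $Y_e\ge0.01$. The threshold neutrino energy therefore
satisfies
\begin{equation}
E_{\rm min}\ge0.99\,E_*\,.
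\label{eq:threshold}
\end{equation}

For $N_{38}=1$ and $Y_e=0.1$ this is about $4\times10^{17}$~eV, which exceeds
the 6.8~TeV of Ref.~\cite{GLST17} by a factor of $6\times10^4$. In these
conditions $m_P=9$~MeV and $\bar W=7$~eV, and the two sides of~(\ref{eq:kin})
compare as follows:
\begin{center}
\begin{tabular}{lcccc}
\hline
$\omega$ & 10 TeV & 1 PeV & 10 PeV & 100 PeV\\
\hline
lower bound~(\ref{eq:main}) on $m_\gamma$, GeV & 0.11 & 0.51 & 0.92 & 1.6\\
largest allowed mass $\sqrt{2\bar W\omega}$, GeV & 0.012 & 0.12 & 0.38 & 1.2\\
\hline
\end{tabular}
\end{center}
For $N_{38}=0.1$ the threshold rises from the $2\times10^{13}$~eV of
Ref.~\cite{KMS} to about $4\times10^{18}$~eV. Even for $N_{38}=10$ the bound is
about 40~PeV. Note that $m_P$ was not used in deriving~(\ref{eq:range}), so
these photons are forbidden in pure neutron matter too.

The same argument applies to $e_L\to e_R+\gamma$. The energy balance, Eq.~(33)
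of Ref.~\cite{KM07}, implies $m_\gamma^2\le2A\omega$, where $A$ is the weak
helicity splitting averaged over the initial and final electron. Equation~(29)
of that paper gives $A\le\bar W$ in the absence of trapped neutrinos. The
window from $10^4$ to $10^7$~GeV found there lies below $E_*$, and is closed.

\section{``Sharp threshold'' for a damped photon}
\label{sec:damping}

Two objections can be raised. The photon width is comparable to its energy
shift, see~(\ref{eq:harmonic}), so some conversion survives below the
threshold. Also, the dipole amplitude has a real part. We now show that neither
effect restores the $SL\nu$ rate.

For an undamped transverse photon, the spectrum in $x=\omega/E$, Eq.~(53) of
Ref.~\cite{KM07}, can be written as
\begin{equation}
\frac{\D\Gamma}{\D x}=2(1-x)\,\Gamma_0\,S\,,\qquad
\Gamma_0=\frac{\mu_\nu^2W^2E}{4\pi}\,,
\end{equation}
where $S=(1-a)^2+a^2$ and $a=q^2/(2W\omega)<1$. The rate used so far at
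$E\gg E_0$ corresponds to $S=1$. With damping, the rate is integrated over
$q^2$ with the photon spectral density~\cite{KM07b}. The region $q^2<0$ is open
even at $W=0$. It describes spin-flip scattering off the medium, which we do
not consider. The region opened by $W>0$ is $0<q^2<2W\omega$, and its
contribution is
\begin{equation}
S=\frac1\pi\int_0^{2W\omega}\frac{|\Im\Pi|\,\D q^2}{|q^2-\Pi|^2}\,
\left[(1-a)^2+a^2\right].
\label{eq:S}
\end{equation}
The bracket has the mean value $2/3$. Using $y/(d^2+y^2)\le1/(2d)$ with
$d=\Re\Pi-q^2$, and then~(\ref{eq:main}), we obtain
\begin{equation}
S\le\frac{1}{3\pi\,(K-1)}\,,\qquad
K=\sqrt{\frac{E_*}{\omega}}\left(1-\sqrt{\frac{\omega_0}{\omega}}\right),
\label{eq:Sbound}
\end{equation}
whenever $K>1$, for any value of the width. For $N_{38}=1$ and $Y_e=0.1$ one has
$K>6$ between 4~TeV and 10~PeV, so $S$ is at most about 2\%. This remainder is
pair production through a photon far from its mass shell.

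A real part of the amplitude replaces $\I v$ by $(\I+\rho)\,v$. For
$\sigma\propto x_B^{-\lambda}$, analyticity gives
$\rho=\tan(\pi\lambda/2)\simeq0.5$. Positive $\rho$ means attraction and lowers
$\Re\Pi$. We allow any bounded function $\rho(r)\le\rho_0$, with $\rho_0\ge0$.
In this generality the bound on $\Re\Pi$ is replaced by one on the modulus:
\begin{equation}
|\Pi|\ge c'\,\frac{3\alpha R}{8}\sqrt{\hat q}\,
\left(\sqrt\omega-\sqrt{\omega_0}\right),\qquad
c'=\frac{1}{\sqrt{\beta+\rho_0}}\,,\quad \beta=\sqrt{1+\rho_0^2}\,.
\label{eq:modulus}
\end{equation}

To prove it, note that $g''=-(\I+\rho)wg$ still gives $J'=-wF$, while
$X\equiv-F'/2$ obeys $X'=-|g'|^2+\rho wF$. Let $\kappa r_0^2\ge\pi$ as before and
put $\eta=\kappa\sqrt{\beta/2}$, so that $1/\eta<r_0^2$. The function
\[
\Phi=(1-\eta t)^2X+(\rho_0+\beta)\,J-\eta\,(1-\eta t)\,F
\]
satisfies, for $0<t\le1/\eta$,
\[
\Phi'=-(1-\eta t)^2|g'|^2-\left[\rho_0-(1-\eta t)^2\rho\right]wF
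-(\beta w-\eta^2)\,F\le0\,.
\]
Hence $\Phi(0)\ge\Phi(1/\eta)=(\rho_0+\beta)J(1/\eta)\ge0$, that is,
\begin{equation}
\Re h-(\rho_0+\beta)\Im h\ \ge\ \kappa\sqrt{\beta/2}\,.
\label{eq:halfplane}
\end{equation}
In~(\ref{eq:positive}) the last term becomes
$-\langle\psi|(\I+\rho)v|\psi\rangle$. The same linear combination of real and
imaginary parts is therefore non-negative for every omitted contribution to
$\Pi$. Integrating~(\ref{eq:halfplane}) with the help of~(\ref{eq:zint}) and
dividing by $\sqrt{1+(\rho_0+\beta)^2}=\sqrt{2\beta(\beta+\rho_0)}$, we arrive
at~(\ref{eq:modulus}).

Since $|\Im\Pi|/|q^2-\Pi|^2\le1/(|\Pi|-2W\omega)$, Eq.~(\ref{eq:S}) now gives
\begin{equation}
S\le\frac{2}{3\pi\,(K'-1)}\qquad\text{for}\quad K'\equiv\frac{c'}{c}\,K>1\,.
\end{equation}
Even for $\rho_0=1$ one has $c'/c=0.70$, so the suppression by
$\sqrt{\omega/E_*}$ persists. In the solvable case $\sigma=Cr^2$, $\rho=\rho_0$,
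one finds $\Re h=c'\kappa/2$ exactly. There the kinematical threshold itself is
given by~(\ref{eq:Estar}) with $c\to c'$, a reduction by 27\% for $\rho_0=0.5$.

Finally, we state the limits of the analysis. The inequalities are exact
consequences of Eqs.~(\ref{eq:H}) and~(\ref{eq:hyp}), but the dipole
description is an approximation to QCD. It includes gluon radiation only
through $\sigma$. We also neglected the light quark masses and confinement,
whose relative effect is of order $\Lambda^2/\sqrt{\hat q\omega}$ for a hadronic
scale $\Lambda$, and the photon virtuality in $\Pi$, which is of higher order
in $\alpha$. As in the earlier work, $W$ is taken at first order in
$G_{\rm F}$. The next order has the relative size
$\sigma_{\nu N}/(\sqrt2\,G_{\rm F})$, which reaches unity near
$10^{17}$~eV~\cite{CSMS}. For a cross section rising as a power of energy its
real part is attractive and lowers $W$, but it also gives the neutrino a width.
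The value of $E_*$ should thus be read physically as an order of magnitude. We
do not claim that a window opens at $E_*$, and we have not treated dilute
plasma or media dominated by neutrinos.

\section{Conclusion}

\begin{itemize}
\item
The photon dispersion in dense matter does not become negligible above the
plasmon threshold. In the dipole description, multiple scattering of quark
pairs makes $m_\gamma^2$ grow at least as $\sqrt\omega$, Eq.~(\ref{eq:main}),
whatever the cross section is at large distances.
\item
For an absorptive dipole amplitude, the threshold of $\nu_L\to\nu_R+\gamma$ at
$N_B=10^{38}\,{\rm cm}^{-3}$ is at least about $4\times10^{17}$~eV instead of
7~TeV. This holds for all flavors, with the full $W$-boson propagator.
\item
The TeV--PeV windows previously found in neutron stars for the ``spin light'' of
antineutrinos and of electrons are thereby closed.
\item
With photon damping and a real part of the dipole amplitude included, the
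neutrino conversion rate in the region opened by $W$ is at most of order
$\sqrt{\omega/E_*}$ times the accepted one, for $\omega_0\ll\omega\ll E_*$.
\end{itemize}

\end{document}
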